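\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\operatorname{SW}}

\title[Exotic 4-manifolds from a symmetric square]
{Exotic 4-manifolds with odd signatures\\ from the symmetric square of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Let $M$ be $(2n-1)\CP\#(2n-1+s)\CPb$, where $s\in\{1,3,5,7\}$ and $s<4n$. We give a short proof that $M$ has an irreducible symplectic smooth structure and infinitely many irreducible non-symplectic ones. This contains the main theorem of Akhmedov and Park on odd signatures, including the case of $\CP\#2\CPb$. One construction covers every case, and the fundamental group is killed by a single commutation argument.
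\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Akhmedov and Park in \cite{AP}. We write $e$ and $\sigma$ for the Euler characteristic and the signature, and $\nu$ for an open tubular neighborhood. A smooth $4$-manifold is \emph{irreducible} if each of its connected sum decompositions has a homotopy sphere as a summand. We prove the following.

\begin{thm}\label{thm:main}
Let $n\geq 1$ and $s\in\{1,3,5,7\}$ satisfy $s<4n$. There are pairwise non-diffeomorphic irreducible smooth $4$-manifolds $X(1),X(2),X(3),\dots$, each homeomorphic to
\[
(2n-1)\CP\#(2n-1+s)\CPb ,
\]
such that $X(1)$ is symplectic and no $X(m)$ with $m\geq 2$ admits a symplectic structure.
\end{thm}

Taking $n=1$ gives $\CP\#2\CPb$ and $\CP\#4\CPb$. Taking $n=2$ gives $3\CP\#k\CPb$ for $k=4,6,8,10$, and taking $s=1$ gives $(2n-1)\CP\#2n\CPb$. These are all the manifolds in the main theorem of \cite{AP}. The other homeomorphism types in Theorem~\ref{thm:main} lie in the range treated in \cite{ABBKP}.

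The proof in \cite{AP} uses a genus $2$ surface, made from a braided torus, in a surgered copy of $T^4\#\CPb$. The exceptional sphere meets this surface twice, so it does not kill the meridian. One must therefore follow based loops and their push-offs in the complement of the surface, and this is the hard part of that paper. Akbulut drew a handlebody for the resulting exotic $\CP\#2\CPb$ in \cite{akbulut}. Kirk \cite{kirk} recently carried out the group calculation for a similar manifold, and Baldridge and Kirk \cite{BK26} extended it to $(2n-1)\CP\#2n\CPb$. Both of these papers work in the complement of the Akhmedov--Park surface. Fintushel and Stern \cite{FS:pinwheel} obtained infinite families with $b_2^+=1$ in another way, by surgery on nullhomologous tori in the standard manifolds.

We avoid this complement altogether. Knot surgery on the symmetric square of a torus produces a manifold with $e=\sigma=0$ containing a symplectic surface of self-intersection $+1$. We glue it to a surface of self-intersection $0$ that has been blown up at one ordinary point. The exceptional sphere now kills the meridian, and the fundamental group of the sum is determined by those of the two \emph{closed} summands. No Luttinger surgery, framing calculation or group presentation is needed. The other values of $n$ and $s$ require only a change of genus and some parallel tori.

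Several ideas are borrowed. Our torus $T$ was suggested by the braided torus of \cite{AP}, and the commutation argument in Section~\ref{sec:pi_1} is modeled on the one given there. For $n=1$, our second summand is a blow-up of Akhmedov's manifold $Y_K$ \cite{akhmedov}. Killing a meridian with an exceptional sphere is a standard device (cf.\ \cite{ABP, BK08}). Sums along surfaces of nonzero self-intersection go back to Gompf \cite{gompf}, and were recently used by Baykur \cite{baykur} in signature zero. The use of a nullhomologous torus and of the adjunction inequality follows \cite{FS:null, FPS}, and the irreducibility argument follows \cite{kotschick, HK}. We do not address whether our manifolds are diffeomorphic to those of \cite{AP}.

Section~\ref{sec:operations} recalls two cut-and-paste operations. We build the two summands in Sections~\ref{sec:B} and~\ref{sec:Y}, and glue them in Section~\ref{sec:X}. Sections~\ref{sec:pi_1} and~\ref{sec:SW} deal with the fundamental group and the Seiberg-Witten invariants, and Section~\ref{sec:proof} completes the proof.

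\section{Knot surgery and normal connected sum}
\label{sec:operations}

Let $T\times D^2$ be a neighborhood of a torus in a $4$-manifold $Z$, and let $Q_K=S^3\setminus\nu K$ be the exterior of a knot $K$. \emph{Knot surgery} \cite{FS:knots} replaces $T\times D^2$ by $S^1\times Q_K$. The gluing identifies $T\times\{{\rm pt}\}$ with the product of $S^1$ and a meridian of $K$, and $\{{\rm pt}\}\times\partial D^2$ with a longitude. It does not change $e$, $\sigma$ or $H_1$. If $K$ is nontrivial and $Z\setminus\nu T$ is aspherical with $\pi_1$-injective boundary, then the result is aspherical, being a union of two aspherical pieces along a $\pi_1$-injective $3$-torus.

Suppose that a surface $\Sigma$ meets $T\times D^2$ in one normal disk. We can replace this disk by $\{1\}\times V$, where $V$ is a Seifert surface for $K$. This adds the genus of $V$ to that of $\Sigma$ and preserves the self-intersection. If $Z$, $T$ and $\Sigma$ are symplectic, $\Sigma\cdot T=+1$, and $K$ is fibered with fiber $V$, then the new manifold and the new surface are symplectic (see \cite{FS:knots} and the sum of pairs in \cite[Section~1]{gompf}).

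Next let $\Sigma_1\subset Z_1$ and $\Sigma_2\subset Z_2$ be closed connected surfaces with opposite self-intersections, and let $\varphi:\Sigma_1\to\Sigma_2$ be an orientation preserving diffeomorphism. The \emph{normal connected sum} $Z_1\#_\varphi Z_2$ is obtained by gluing $Z_1\setminus\nu\Sigma_1$ to $Z_2\setminus\nu\Sigma_2$ by a fiber reversing isomorphism of circle bundles that covers $\varphi$. Any such isomorphism will do for us. If both pairs are symplectic then, after rescaling one form, so is the sum \cite{gompf}.

\begin{lem}\label{lem:pushout}
If an embedded sphere in $Z_2$ meets $\Sigma_2$ transversely in one point, then $\pi_1(Z_1\#_\varphi Z_2)$ is the pushout of
$\pi_1(Z_1)\leftarrow\pi_1(\Sigma_1)\rightarrow\pi_1(Z_2)$.
\end{lem}

\begin{proof}
The punctured sphere shows that the meridian $\mu$ is trivial in $\pi_1(Z_2\setminus\nu\Sigma_2)$. We may therefore divide the three groups in the Seifert-Van Kampen diagram by the normal closure of $\mu$ without changing the pushout. The quotients are $\pi_1(Z_1)$, $\pi_1(\Sigma_1)$ and $\pi_1(Z_2)$.
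\end{proof}

\section{Construction of a symplectic surface with odd self-intersection}
\label{sec:B}

Fix $n$ and $s$ as in Theorem~\ref{thm:main}. Since $s\leq 4n-1$, we can write
\[
s=1+2i+2j,\qquad 0\leq i\leq n-1,\qquad 0\leq j\leq n .
\]
Put $h=n-i\geq 1$ and $g=n-j\geq 0$. For $\CP\#2\CPb$ we have $i=j=0$ and $g=h=1$, and the reader may wish to keep this case in mind.

Let $E$ be an elliptic curve and let $R={\rm Sym}^2(E)$ be the projective surface of unordered pairs of points of $E$. The map $\{z,z'\}\mapsto z+z'$ makes $R$ an $S^2$-bundle over $E$. Choose a point $\eta\in E$ of order $2$, and consider the two complex curves
\[
C=\big\{\{0,z\}\mid z\in E\big\},\qquad T=\big\{\{z,z+\eta\}\mid z\in E\big\}.
\]
The torus $C$ is a section. The torus $T\cong E/\langle\eta\rangle$ projects to $E$ by $z\mapsto 2z+\eta$, which is an unbranched double cover.

Away from the diagonal, $E\times E\to R$ is a covering map, so intersections can be read off in $E\times E$. The curve $C$ meets its translate $\{\{x,z\}\mid z\in E\}$ transversely in the single point $\{0,x\}$, so $C^2=1$. The preimage of $T$ is a translate of the diagonal, so $T^2=0$. Finally, $C$ and $T$ meet transversely in the single point $\{0,\eta\}$. After a small symplectic isotopy, $C$ meets a symplectic product neighborhood $\nu T$ in a normal disk. Let $C^\circ=C\setminus\nu T$. All fundamental groups in this section are based on $\partial C^\circ$.

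\begin{lem}\label{lem:R}
The map $\pi_1(C^\circ)\to\pi_1(R\setminus\nu T)$ is onto. Moreover, $R\setminus\nu T$ is aspherical with $\pi_1$-injective boundary.
\end{lem}

\begin{proof}
The complement $R\setminus T$ is a bundle over $E$ whose fiber is a twice punctured sphere. Hence it is aspherical, and there is an exact sequence
\[
1\longrightarrow\Z\longrightarrow\pi_1(R\setminus T)\longrightarrow\pi_1(E)\longrightarrow 1 .
\]
The subgroup $\Z$ is normal, so it is generated by any meridian of $T$, for instance by $\partial C^\circ$. Since $\pi_1(C^\circ)$ also maps onto $\pi_1(E)$, the first claim follows. The boundary is $\pi_1$-injective because the meridian has infinite order and $\pi_1(T)$ injects into $\pi_1(E)$.
\end{proof}

Let $J$ be the $(2,2g+1)$ torus knot, which is fibered of genus $g$. Let $B$ be the result of knot surgery on $T$ using $J$, performed in a smaller neighborhood inside $\nu T$. (If $g=0$, then $B=R$.) Thus
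\[
B=(R\setminus\nu T)\cup(S^1\times Q_J),
\]
and a collar of the boundary of $S^1\times Q_J$ contains disjoint symplectic parallel copies of $T$. The torus $C$ becomes a symplectic surface of genus $g+1$ that meets each copy once positively. Add $j$ of the copies to this surface and resolve the intersections. We obtain a symplectic surface
\[
\Sigma_B=C^\circ\cup\Sigma_B'\ \subset\ B
\]
of genus $n+1$ and self-intersection $1+2j$. Here $\Sigma_B'\subset S^1\times Q_J$ has genus $n$ and one boundary circle.

\begin{lem}\label{lem:B}
Let $H\subset\pi_1(B)$ be the image of $\pi_1(C^\circ)$.
\begin{itemize}
\item[(a)] We have $e(B)=\sigma(B)=0$, and $H_1(C^\circ;\Z)\to H_1(B;\Z)$ is an isomorphism. No sphere in $B$ has self-intersection $-1$.
\item[(b)] The subgroup $H$ normally generates $\pi_1(B)$.
\item[(c)] There is an element $w\in\pi_1(\Sigma_B')$, nullhomologous in $B$, such that $H$ and the image of $w$ generate $\pi_1(B)$.
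\end{itemize}
\end{lem}

\begin{proof}
The first sentence of (a) holds for $R$ and is preserved by knot surgery. If $g\geq1$, then $B$ is aspherical by Lemma~\ref{lem:R}. If $g=0$, then $\pi_2(B)$ is generated by the fiber of $R$, which has self-intersection $0$. This proves (a).

By Lemma~\ref{lem:R}, $H$ is the whole image of $\pi_1(R\setminus\nu T)$. In particular it contains the $S^1$ factor of $S^1\times Q_J$ and the meridian $u$ of $J$ at the base point. So $\pi_1(B)$ is generated by $H$ and $\pi_1(Q_J)$. Since $u$ normally generates $\pi_1(Q_J)$, we get (b).

As $J$ is the closure of a $2$-string braid, $\pi_1(Q_J)$ is generated by two homologous meridians. After conjugating both, we may take them to be $u$ and $u'$. The element $w=u^{-1}u'$ lies in the commutator subgroup of $\pi_1(Q_J)$, which is the fundamental group of the fiber surface. Represent $w$ by a loop in the fiber that avoids the $j$ resolutions. This loop lies in $\Sigma_B'$, and (c) follows.
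\end{proof}

\section{Knot surgeries on a torus bundle}
\label{sec:Y}

Let $p,q$ be the standard generators of $\pi_1(T^2,0)$. Choose an area preserving diffeomorphism $f$ of $T^2$ that is the identity near $0$ and satisfies
\[
f_*(q)=pq,\qquad f_*(p)=q^{-1}.
\]
A suitable product of Dehn twists will do. Let $\Sigma_h$ be a closed surface of genus $h$ with standard curves $a_1,b_1,\dots,a_h,b_h$. Cut $\Sigma_h\times T^2$ along $b_1\times T^2$ and reglue by $f$. The result is a torus bundle $P\to\Sigma_h$, and the product symplectic form descends to it. The fibers are symplectic, as are the disjoint sections $S_z=\Sigma_h\times\{z\}$ for $z$ near $0$.

A loop $x$ in the base acts on $\pi_1(T^2)$ by $f_*^{\varepsilon(x)}$, where $\varepsilon\in H^1(\Sigma_h;\Z)$ is the intersection number with $b_1$, suitably oriented. Since $f_*-1$ is invertible over $\Z$, we have $H_1(P;\Z)\cong H_1(\Sigma_h;\Z)$. Clearly $e(P)=0$. Also $\sigma(P)=0$, because $P$ bounds a torus bundle over a handlebody in which $b_1$ bounds a disk.

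Let $V_m\subset S^3$, for $m\geq0$, be the plumbing of two unknotted annuli with $1$ and $m$ full twists, and let $K_m=\partial V_m$ be the corresponding twist knot. Then $K_0$ is the unknot, and $K_1$ is fibered with fiber $V_1$, a plumbing of two Hopf bands. Let $\gamma\subset S^3\setminus V_0$ be a small unknotted circle around the second band. We choose the direction of twisting so that $1/m$ surgery on $\gamma$ turns $(S^3,V_0)$ into $(S^3,V_m)$. In this way we identify all the $V_m$ with a single punctured torus $V$.

Let $Y(m)$ be the result of knot surgery with $K_m$ on a fiber $F$ of $P$:
\[
Y(m)=(P\setminus\nu F)\cup(S^1\times Q_{K_m}).
\]
We glue $q$ to the $S^1$ factor and $p$ to the meridian of $K_m$. The section $S_0$ becomes a surface of genus $h+1$. Add $i$ fibers of $P\setminus\nu F$ to it and resolve the intersections. We obtain a surface
\[
\Sigma_Y=V\cup\Sigma_Y'\ \subset\ Y(m)
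\]
of genus $n+1$ and self-intersection $2i$. Here $V=\{1\}\times V_m$, and $\Sigma_Y'\subset P\setminus\nu F$ has genus $n$ and one boundary circle. We base fundamental groups on $\partial V$, and regard $\varepsilon$ as a class on $Y(m)$.

The pair $(Y(1),\Sigma_Y)$ is symplectic. Each $Y(m)$ is obtained from $Y(0)$ by $1/m$ surgery on the torus
\[
\Lambda=S^1\times\gamma ,
\]
which is disjoint from $\Sigma_Y$.

\begin{lem}\label{lem:Y}
We have $e(Y(m))=\sigma(Y(m))=0$, $b_1(Y(m))=2h$ and $\pi_2(Y(1))=0$. The following hold in $\pi_1(Y(m))$.
\begin{itemize}
\item[(a)] The element $q$ commutes with $\pi_1(V)$, and with each $x\in\pi_1(\Sigma_Y')$ such that $\varepsilon(x)=0$.
\item[(b)] There is an element $a\in\pi_1(\Sigma_Y')$ with $aqa^{-1}=pq$ and $apa^{-1}=q^{-1}$.
\item[(c)] The normal closure of $p$ and $q$ contains $\pi_1(V)$. Together with $\pi_1(\Sigma_Y')$, it generates $\pi_1(Y(m))$.
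\end{itemize}
\end{lem}

\begin{proof}
The manifold $P\setminus\nu F$ is a torus bundle over a punctured surface of positive genus, so it is aspherical with $\pi_1$-injective boundary. The first sentence thus follows from Section~\ref{sec:operations}.

In $\pi_1(P\setminus\nu F)$, conjugation by a loop $x$ acts on $\langle p,q\rangle$ as $f_*^{\varepsilon(x)}$. In $\pi_1(S^1\times Q_{K_m})$, which contains $\pi_1(V)$, the element $q$ is central. This gives (a), and (b) for any $a$ with $\varepsilon(a)=1$. For (c), note that $p$ and $q$ normally generate $\pi_1(S^1\times Q_{K_m})$, while $p$, $q$ and $\pi_1(\Sigma_Y')$ generate $\pi_1(P\setminus\nu F)$.
\end{proof}

\section{Construction of $X(m)$}
\label{sec:X}

We first choose an orientation preserving diffeomorphism $\varphi:\Sigma_B\to\Sigma_Y$ that respects the base points. On $C^\circ$, let $\varphi$ be any such diffeomorphism onto $V$. Let $\ell\in H^1(V;\Z)$ be the linking number with $\gamma$. By Lemma~\ref{lem:B}(a), there is a class $\alpha\in H^1(B;\Z)$ whose restriction to $C^\circ$ is $\varphi^*\ell$.

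There is a primitive class $\varepsilon'\in H^1(\Sigma_B';\Z)$ such that $\varepsilon'(w)=0$ and $\alpha|_{\Sigma_B'}$ is a multiple of $\varepsilon'$. Indeed, if $\alpha|_{\Sigma_B'}\neq0$, we divide it by its divisibility and use $\alpha(w)=0$. Otherwise we take any primitive class that vanishes on $w$. The mapping class group of $\Sigma_B'$ acts transitively on primitive classes, so $\varphi$ extends by a diffeomorphism $\Sigma_B'\to\Sigma_Y'$ that pulls $\varepsilon$ back to $\varepsilon'$. Thus, for some integer $d$,
\begin{equation}\label{eq:phi}
\varphi(C^\circ)=V,\qquad \varepsilon(\varphi_*w)=0,\qquad \alpha|_{\Sigma_B'}=d\,\varphi^*\varepsilon|_{\Sigma_B'} .
\end{equation}
The third condition will be used only in Lemma~\ref{lem:linear}.

Blow up $Y(m)$ at $s$ points of $\Sigma_Y'$. The proper transform of $\Sigma_Y$ has self-intersection $2i-s=-(1+2j)$, so for every $m\geq0$ we can form
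\[
X(m)=B\,\#_\varphi\,\big(Y(m)\#s\CPb\big).
\]
We use the same gluing for all $m$. Then $X(m)$ is obtained from $X(0)$ by $1/m$ surgery on $\Lambda$. We have
\begin{equation}\label{eq:numbers}
e(X(m))=s-2e(\Sigma_B)=4n+s,\qquad \sigma(X(m))=-s .
\end{equation}

\begin{lem}\label{lem:minimal}
$X(1)$ is a minimal symplectic $4$-manifold.
\end{lem}

\begin{proof}
Both pairs are symplectic, so $X(1)$ is symplectic. By Usher's theorem \cite{usher}, a symplectic sum along surfaces of positive genus is minimal unless one of the two complements contains a symplectic $(-1)$-sphere, or one summand is an $S^2$-bundle with the surface as a section. The second possibility is excluded because our surfaces have genus at least $2$, while both summands have $e\geq0$.

There is no $(-1)$-sphere in $B$, by Lemma~\ref{lem:B}(a). Since $\pi_2(Y(1))=0$, the class of a sphere in $Y(1)\#s\CPb$ is a linear combination of the exceptional classes. If its square is $-1$, then it is an exceptional class up to sign, and the sphere meets the proper transform of $\Sigma_Y$.
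\end{proof}

\section{Fundamental group calculation}
\label{sec:pi_1}

\begin{thm}\label{thm:pi_1}
$X(m)$ is simply-connected for every $m\geq0$.
\end{thm}

\begin{proof}
An exceptional sphere meets the proper transform of $\Sigma_Y$ once. By Lemma~\ref{lem:pushout}, $\pi_1(X(m))$ is the pushout of $\pi_1(B)$ and $\pi_1(Y(m))$ over $\pi_1(\Sigma_B)\cong\pi_1(\Sigma_Y)$. We work with the images of these groups in the pushout.

By (\ref{eq:phi}) and Lemma~\ref{lem:Y}(a), $q$ commutes with $H=\pi_1(V)$ and with $w$. By Lemma~\ref{lem:B}(c), it commutes with all of $\pi_1(B)$, and hence with $a\in\pi_1(\Sigma_Y)$. Lemma~\ref{lem:Y}(b) now gives $q=pq$, so $p=1$, and then $q^{-1}=apa^{-1}=1$.

It follows from Lemma~\ref{lem:Y}(c) that $H=\pi_1(V)$ is trivial. Then $\pi_1(B)$ is trivial by Lemma~\ref{lem:B}(b), and so is its subgroup $\pi_1(\Sigma_Y)$. Finally, $\pi_1(Y(m))$ is trivial by Lemma~\ref{lem:Y}(c).
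\end{proof}

\begin{cor}\label{cor:homeo}
$X(m)$ is homeomorphic to $(2n-1)\CP\#(2n-1+s)\CPb$.
\end{cor}

\begin{proof}
By (\ref{eq:numbers}), $b_2^+=2n-1$ and $b_2^-=2n-1+s$. The intersection form is indefinite, and it is odd because the signature is odd. Now apply Freedman's theorem \cite{freedman}.
\end{proof}

\section{Seiberg-Witten invariant calculations}
\label{sec:SW}

Let $X$ be a closed simply-connected oriented smooth $4$-manifold with $b_2^+$ odd and $2e+3\sigma>0$. We consider the invariant $\SW_X(k)$ only for characteristic classes $k$ with $k^2=2e+3\sigma$, and call $k$ \emph{basic} if $\SW_X(k)\neq0$. When $b_2^+=1$, we mean the small perturbation invariant. It does not depend on the metric, since a class of positive square is never anti-self-dual. We identify $H_2$ with $H^2$, and use the following standard results.

\begin{itemize}
\item[(SW1)] \emph{Adjunction inequality} \cite{KM}. If $k$ is basic and $\Sigma$ is an embedded surface of genus $r\geq1$ and self-intersection $0$, then $|k\cdot\Sigma|\leq 2r-2$.

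\item[(SW2)] \emph{Surgery formula} \cite{MMS}. Let $\Lambda\subset X$ be a nullhomologous torus with meridian $\mu$, and let $\lambda$ be a push-off of an essential simple loop on $\Lambda$ that is nullhomologous in $X\setminus\nu\Lambda$. Suppose that the manifolds $X_m$ obtained by surgery with slope $\mu+m\lambda$ are simply-connected. Then their intersection lattices are canonically identified with that of $X$ and, for compatible homology orientations,
\[
\SW_{X_m}(k)=\SW_X(k)+m\,t(k),
\]
where $t(k)$ does not depend on $m$. For this form of the formula, including $b_2^+=1$, see the proofs of \cite[Theorem~5.3]{FS:null} and \cite[Theorem~1]{FPS}.

\item[(SW3)] \emph{Connected sums} (\cite{witten, KMT}; see \cite{HK} for $b_2^+=1$). If $X=Z\#N$ has a basic class, then one summand, say $N$, has $b_2^+=0$. In that case $|\SW_X(k)|$ depends only on $k|_Z$ and $(k|_N)^2$.

\item[(SW4)] \emph{Taubes's theorems} \cite{taubes1, taubes2}. Let $(X,\omega)$ be minimal symplectic, with $b_2\geq3$ and canonical class $\kappa$. Then $\SW_X(-\kappa)=\pm1$. If $k=-\kappa+2A$ is basic, and if $k\cdot\omega<0$ in case $b_2^+=1$, then $A^2\geq0$.
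\end{itemize}

We recall why (SW4) takes this form. Taubes represents $A$ by a pseudoholomorphic curve. For a generic almost complex structure on a minimal manifold, every irreducible curve has nonnegative square, so $A^2\geq0$. When $b_2^+=1$, Taubes's chamber is the small perturbation chamber for every $k$ with $k\cdot\omega<0$. This includes $k=-\kappa$. Indeed, $\kappa\cdot\omega\neq0$ because $\kappa^2>0$, and by Liu's theorem \cite{liu} a minimal symplectic $4$-manifold with $\kappa\cdot\omega<0$ is $\CP$ or an $S^2$-bundle.

By (\ref{eq:numbers}), each $X(m)$ has $2e+3\sigma=8n-s>0$.

\begin{lem}\label{lem:vanishing}
$X(0)$ has no basic classes.
\end{lem}

\begin{proof}
We use the fact that $K_0$ bounds a disk to find surfaces of small genus. Note that a surface in $B$ and a surface in $Y(0)$ that meet $\Sigma_B$ and $\Sigma_Y$ positively in the same number of points can be punctured and joined by annuli in the neck. Intersection numbers add under this operation.

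Let $U\subset X(0)$ be obtained in this way from a parallel copy of $T$ and a fiber of $P$. It has genus $2$. Next choose a small $z\neq0$ in the $q$ direction. The boundary of $S_z\setminus\nu F$ is a longitude of $K_0$ in $\{\theta\}\times Q_{K_0}$ for some $\theta\neq1$, and we cap it off with a disk there. This gives a surface of genus $h$ and self-intersection $0$ in $Y(0)$. It meets $\Sigma_Y$ once in each of the $i$ added fibers and nowhere else. Join it to $i$ further parallel copies of $T$ to get a surface $W\subset X(0)$ of genus $h+i=n$. We have
\[
U^2=W^2=0,\qquad U\cdot W=1 .
\]

We claim that the orthogonal complement $L\subset H_2(X(0);\Q)$ of $U$ and $W$ contains an isotropic subspace $I$ of dimension $2n-2$ that is spanned by embedded tori. (For $n=1$ there is nothing to prove.) We use two kinds of tori, all of which can be made disjoint from $U$ and $W$.

First, let $p',q'\subset T^2$ be circles parallel to $p,q$ that stay away from $0$ and $z$. The $2h-2$ tori $a_l\times p'$ and $a_l\times q'$ in $P$, for $2\leq l\leq h$, have pairwise zero intersections. They are dual to the tori $b_l\times q'$ and $b_l\times p'$. All of these miss $\Sigma_Y$ and $\nu F$, so they lie in $X(0)$.

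Second, there are the rim tori, that is, the preimages in $\partial(\nu\Sigma_B)$ of simple loops $\delta\subset\Sigma_B$. They are orthogonal to each other and to all the preceding tori. The kernel of
\[
H_1(\Sigma_B;\Z)\longrightarrow H_1(B;\Z)\oplus H_1(Y(0);\Z)
\]
has rank at least $(2n+2)-2-2h=2i$. The meridian is nullhomologous on both sides of the neck, since it bounds each half of $U$. So a lift to the neck of a class $x$ in this kernel bounds on both sides. The resulting closed surface has intersection number $\pm\,x\cdot\delta$ with the rim torus over $\delta$. Hence the rim tori span a subspace of dimension at least $2i$. As $(2h-2)+2i=2n-2$, the claim follows.

Suppose that $k$ is basic, and let $k'$ be its component in $L$. By (SW1), $k$ is orthogonal to $I$, and so is $k'$. A maximal positive subspace of $L$ has dimension $2n-2=\dim I$, so no vector of $L$ with positive square is orthogonal to $I$. Thus $(k')^2\leq0$, and (SW1) gives
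\[
8n-s=k^2\leq 2(k\cdot U)(k\cdot W)\leq 2\cdot2\cdot(2n-2)=8n-8 .
\]
This contradicts $s\leq7$.
\end{proof}

\begin{lem}\label{lem:linear}
The intersection lattices of the $X(m)$ can be identified so that
\[
\SW_{X(m)}=m\cdot\SW_{X(1)} .
\]
\end{lem}

\begin{proof}
By (SW2) and Lemma~\ref{lem:vanishing}, it suffices to check that $\Lambda\subset X(0)$ and the longitude $\lambda$ of $\gamma$ satisfy the hypotheses of (SW2).

The circle $\gamma$ misses $V_0$, so it has linking number $0$ with $K_0$. Hence $\lambda$ bounds a surface in $\{\theta\}\times(Q_{K_0}\setminus\nu\gamma)$. For $\theta\neq1$ this surface misses $\Sigma_Y$, so $\lambda$ is nullhomologous in $X(0)\setminus\nu\Lambda$.

Linking number with $\gamma$ defines a class $\beta\in H^1(S^1\times(Q_{K_0}\setminus\nu\gamma);\Z)$. It vanishes on $S^1\times\partial Q_{K_0}$, so it extends by zero to $Y(0)\setminus\nu\Lambda$. It restricts to $\ell$ on $V$ and to $0$ on $\Sigma_Y'$, while $\varepsilon$ vanishes on $V$. By (\ref{eq:phi}) and the choice of $\alpha$, the classes $\alpha$ and $\beta+d\varepsilon$ agree on $\Sigma_B\cong\Sigma_Y$, and therefore on the neck. They glue to a class in $H^1(X(0)\setminus\nu\Lambda;\Z)$ whose value on the meridian of $\Lambda$ is $\pm1$. So this meridian has infinite order in homology, and every closed surface in $X(0)$ has intersection number $0$ with $\Lambda$. Since $X(0)$ is simply-connected, $\Lambda$ is nullhomologous.
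\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $m\geq1$. The homeomorphism type of $X(m)$ is given by Corollary~\ref{cor:homeo}, and $X(1)$ has a minimal symplectic form $\omega$ by Lemma~\ref{lem:minimal}. Let $\kappa$ be its canonical class. By Lemma~\ref{lem:linear}, the manifolds $X(m)$ all have the same basic classes, and by (SW4) one of them is $-\kappa$.

Since $\SW_{X(1)}(-\kappa)=\pm1$, the greatest common divisor of the values of $\SW_{X(m)}$ is $m$. A diffeomorphism between two of our manifolds would preserve orientations, as $\sigma\neq0$. Hence the $X(m)$ are pairwise non-diffeomorphic.

Suppose that $X(m)=Z\#N$, where neither summand is a homotopy sphere. Both summands are simply-connected, so both have $b_2>0$. By (SW3) we may assume that $N$ is negative definite, and by Donaldson's theorem \cite{donaldson} it carries a class $v$ with $v^2=-1$. The integer $\kappa\cdot v$ is odd because $\kappa$ is characteristic. By (SW3) again, the reflection of $-\kappa$ in $v$, namely
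\[
k=-\kappa+2A,\qquad A=-(\kappa\cdot v)\,v,
\]
is basic for $X(m)$, and hence for $X(1)$. If $b_2^+=1$, then $k\cdot\kappa=-\kappa^2-2(\kappa\cdot v)^2<0$ shows that $k$ and $-\kappa$ lie in the same component of the positive cone, so $k\cdot\omega<0$. In all cases (SW4) gives $A^2\geq0$. But $A^2=-(\kappa\cdot v)^2<0$. Therefore $X(m)$ is irreducible.

Finally, let $m\geq2$. A symplectic form on $X(m)$ inducing the given orientation would be minimal, since $X(m)$ is irreducible and $b_2\geq3$. By (SW4), $\SW_{X(m)}$ would then take the value $\pm1$, whereas all its values are divisible by $m$. With the opposite orientation, $X(m)$ has $b_1=0$ and even $b_2^+=2n-1+s$, so it is not almost complex. Thus $X(m)$ admits no symplectic structure. \qed

\end{document}
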